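\documentclass[oneside]{amsart}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{conjecturex}[theoremx]{Conjecture}

\begin{document}

\title{Geodetic Cayley graphs of small diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{geodetic} if any two of its vertices are joined by exactly one shortest path. Federici conjectured that complete graphs and odd cycles are the only geodetic Cayley graphs of finite groups. We prove this for all Cayley graphs of diameter at most three, with no restriction on the group or on the degree. The main step shows that in diameter three the adjacency matrix satisfies an explicit cubic equation, without assuming distance-regularity. We deduce that a counterexample on a group $G$ has degree less than $1.86\,|G|^{1/3}$, which lowers the known exponent $1/2$, and that the conjecture holds for all nilpotent groups of class two. For diameter at least four the conjecture remains open.
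\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\Sigma\subseteq G\setminus\{1\}$ be a generating set closed under inversion. The Cayley graph $\Cay(G,\Sigma)$ has vertex set $G$, and $x$ is adjacent to $xa$ for each $a\in\Sigma$. A connected graph is \emph{geodetic} if shortest paths in it are unique. The classification of geodetic graphs, proposed by Ore~\cite{Ore}, is open. For Cayley graphs a short answer is expected.

\begin{conjecturex}[{Federici \cite[Conjecture 6]{Federici}}]\label{conj}
If $G$ is finite and $\Cay(G,\Sigma)$ is geodetic, then it is a complete graph or an odd cycle.
\end{conjecturex}

Elder, Piggott, Stober, Thumm and Wei\ss~\cite{EPSTW} verified Conjecture~\ref{conj} for all groups of order at most $1024$ and for several infinite families. They also excluded counterexamples of diameter two when $|G|$ is even, when $Z(G)\neq1$, and when $|G|<2025$. Our main result applies to every finite group and reaches diameter three.

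\begin{theoremx}\label{thm:main}
A geodetic Cayley graph of a finite group that has diameter at most three is a complete graph, a $5$-cycle or a $7$-cycle.
\end{theoremx}

The computer search in \cite{EPSTW} rests on the bound $|\Sigma|<1.07\,|G|^{1/2}$ for counterexamples. We lower the exponent.

\begin{theoremx}\label{thm:bound}
If $\Cay(G,\Sigma)$ is a counterexample to Conjecture~\ref{conj}, then $|\Sigma|<1.86\,|G|^{1/3}$.
\end{theoremx}

Among the nilpotent groups of class two, \cite{EPSTW} leaves open a family of special $3$-groups. Theorem~\ref{thm:main} allows us to settle it.

\begin{theoremx}\label{thm:nilpotent}
Conjecture~\ref{conj} holds for all finite nilpotent groups of class at most two.
\end{theoremx}

Regular geodetic graphs of diameter two are known to be strongly regular. Most of our work goes into finding and using a substitute for this fact in diameter three. We show that a counterexample of diameter three is either distance-regular or has exactly one large maximal clique through each vertex. In both cases its nontrivial eigenvalues are the roots of an explicit cubic. A counting argument then excludes groups of even order. For groups of odd order we use the Feit--Thompson theorem and study a minimal normal subgroup. No computer calculation is needed.

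\medskip
\noindent\textit{Article organization.}
Section~\ref{sec:prelim} fixes notation and collects the results we quote. Section~\ref{sec:structure} describes the structure of a counterexample of diameter three, and Section~\ref{sec:small} proves Theorem~\ref{thm:main}. Theorems~\ref{thm:bound} and~\ref{thm:nilpotent} are proved in Sections~\ref{sec:bounds} and~\ref{sec:further}.

\medskip
\noindent\textit{Related work.}
The closest earlier work is \cite{EPSTW}, whose results we cite by their numbers in the arXiv version. Geodetic graphs of diameter two were described by Stemple~\cite{Stemple} and Kantor~\cite{Kantor}, and geodetic blocks of diameter three were studied by Parthasarathy and Srinivasan~\cite{PS}. Stober and Wei\ss~\cite{SW} listed the regular geodetic graphs with at most $32$ vertices. Their list includes the Petersen graph and a cubic graph of Bos\'ak on $28$ vertices, so regularity alone does not imply Conjecture~\ref{conj}.

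Several of our methods have well-known sources. The planes of Section~\ref{sec:structure} are the analogue of the strongly closed subgraphs of diameter two in distance-regular graphs; see Ivanov and Ivanov~\cite{II} and Suzuki~\cite{Suzuki}. Our use of a polynomial equation for the adjacency matrix follows Hoffman and Singleton~\cite{HS}, and the even-order case uses the argument of Lloyd's theorem on perfect codes. Computing traces of automorphisms on eigenspaces goes back to Benson~\cite{Benson} and G.~Higman. Swartz and Tauscheck~\cite{ST} applied it to strongly regular Cayley graphs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and Cayley graphs}

All groups and graphs are finite. We write $x\sim y$ for adjacency, $d(x,y)$ for distance, and $S_i(x)$ for the set of vertices at distance $i$ from $x$. A \emph{geodesic} is a shortest path, and a \emph{pentagon} is an induced $5$-cycle.

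A \emph{counterexample} is a geodetic Cayley graph $\Gamma=\Cay(G,\Sigma)$ that is neither complete nor a cycle. We write $n=|G|$, $k=|\Sigma|$ and $K=k+1$, and $D$ is the diameter of $\Gamma$. Let $A$ be the adjacency matrix, $J$ the all-ones matrix, and $Y=A+I$. The group $G$ acts freely and transitively on the vertices by left multiplication, and this action commutes with $Y$. For $g\neq1$ put
\[
X_g=\{x\in G\mid gx\sim x\}=\{x\in G\mid x^{-1}gx\in\Sigma\},\qquad\text{so that}\qquad |X_g|=\tr(gY).
\]

\subsection{Geodetic graphs}

In a geodetic graph, two vertices joined by two distinct walks of length at most $j$ are at distance at most $j-1$. In particular, every $4$-cycle induces a complete subgraph. Hence every edge $xy$ lies in a unique maximal clique, which we call the \emph{line} $xy$. A vertex adjacent to two points of a line lies on that line. For a line $L$ we put $\ell(L)=|L|-1$.

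\begin{lemma}[{\cite[Corollary 3.10, Lemmas 4.1 and 4.2, Proposition 3.14]{EPSTW}}]\label{lem:known}
Let $\Gamma$ be a counterexample.
\begin{enumerate}
\item If $a,b\in\Sigma$ commute and $b\neq a^{\pm1}$, then $\langle a,b\rangle\setminus\{1\}\subseteq\Sigma$.
\item Every vertex lies on at least three lines, and on more than $\ell(L)$ lines for every line $L$. In particular, $\ell(L)\le k/2$.
\item We have $|S_2(x)|\ge\frac58k^2$ for every vertex $x$.
\item If $D=2$, then $n$ is odd.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:quoted}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{Stemple,Kantor}; see \cite[Theorem 1.17.1]{BCN}.)} A geodetic graph of diameter two with no vertex adjacent to all others is strongly regular or has exactly two degrees $\kappa>\kappa'$. In the second case the vertices of degree $\kappa'$ are pairwise non-adjacent, the lines through them have two points, and all other lines have $\kappa-\kappa'+2$ points.
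\item Consider a strongly regular geodetic graph of degree $\kappa$ whose lines have $\ell+1$ points. Unless it is a pentagon, $\ell^2+4(\kappa-\ell)$ is a square \textup{\cite[Section 1.3]{BCN}}. If $\ell=1$, then $\kappa\in\{2,3,7,57\}$ \textup{\cite{HS}}. If $\ell>1$, then $\ell\ge3$, and either $(\kappa,\ell)=(21,3)$ or $\kappa\ge\ell(\ell+12)$ \textup{\cite{DF}}.
\item \textup{(Fuglister \cite{Fuglister}; see \cite[Section 6.8]{BCN}.)} The only Moore geometry of diameter three is the heptagon. That is, a distance-regular graph with intersection array $\{k,k-\ell,k-\ell;1,1,1\}$ is a $7$-cycle.
\end{enumerate}
\end{theorem}

\subsection{Linear groups of odd order}

The next lemma follows the standard analysis of solvable linear groups, as in \cite[Chapter I]{MW}.

\begin{lemma}\label{lem:linear}
Let $p$ be an odd prime and let $R\le\GL_e(p)$ be irreducible of odd order. Then one of the following holds.
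\begin{enumerate}
\item $R$ has a cyclic normal subgroup $C$, acting freely on the nonzero vectors, such that $R/C$ is abelian of order dividing $e$.
\item There is an odd divisor $t\ge3$ of $e$ such that some nonzero vector has an orbit of size at most $\frac34t^2p^{e/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that some normal subgroup of $R$ has $t>1$ homogeneous components. By Clifford's theorem $t$ is odd and divides $e$. The union of the components is $R$-invariant and has at most $tp^{e/3}$ elements, so (2) holds. We may therefore assume that all normal subgroups act homogeneously. Then all abelian normal subgroups are cyclic.

The group $R$ is solvable \cite{FT}, so its Fitting subgroup $C$ contains its own centralizer. If $C$ is abelian, then it spans a field whose degree divides $e$, and $R/C$ embeds in the Galois group of this field. This gives (1).

Otherwise some Sylow $r$-subgroup of $C$ is nonabelian, and $r\ne p$. By a theorem of P.~Hall \cite[Satz III.13.10]{Huppert}, it is the central product of a cyclic group and an extraspecial group $E$ of exponent $r$. The group $E$ consists of its elements of order dividing $r$, so $E$ is normal in $R$. Write $|E|=rt^2$. The center of $E$ fixes no nonzero vector, so all absolutely irreducible constituents of $E$ are faithful of degree $t$. Thus $t$ divides $e$, and each noncentral element of $E$ has a fixed space of dimension $e/r$. There are at most $\frac32t^2$ noncentral subgroups of order $r$ in $E$. The nonzero vectors fixed by one of them form a nonempty $R$-invariant set of size at most $\frac32t^2p^{e/3}$. Since $|R|$ is odd, $v$ and $-v$ lie in different orbits, and (2) follows.
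\end{proof}

\section{Structure of geodetic Cayley graphs}\label{sec:structure}

\subsection{Planes}

Fix a vertex $x$ of a geodetic graph. For $y\in S_2(x)$ let $\pi(y)$ be the common neighbor of $x$ and $y$. Call a connected component $C$ of the subgraph induced on $S_2(x)$ \emph{thick} if $\pi$ is not constant on $C$. In that case $C$ contains adjacent vertices $y,y'$ with $\pi(y)\ne\pi(y')$. The vertices $\pi(y)$ and $\pi(y')$ are not adjacent, since otherwise we would have a $4$-cycle. So $\pi(C)$ is not contained in one line through $x$. We call
\[
P(x,C)=\{x\}\cup\pi(C)\cup C
\]
a \emph{plane}, and we write $\deg_P$ for the degree in the subgraph induced on a plane $P$.

\begin{lemma}[Planes]\label{lem:planes}
Let $P$ be a plane in a geodetic graph.
\begin{enumerate}
\item Any two vertices of $P$ are at distance at most two, and the geodesic between them lies in $P$.
\item If $x,y\in P$ and $d(x,y)=2$, then the neighbors of $x$ in $P$ are exactly the neighbors of $x$ within distance two of $y$.
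\item $P$ contains the line through any two adjacent vertices of $P$. Every vertex of $P$ lies on at least two lines of $P$.
\item Two vertices at distance two lie in at most one plane, and they lie in a plane if and only if they lie on a pentagon. In particular, two planes share at most one line through any vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=P(x,C)$.

\smallskip
\noindent\textit{Claim (1). For $u\in S_1(x)$ and $y\in C$, we have $u\in\pi(C)$ if and only if $d(u,y)\le2$.}

Suppose that $d(u,y)\le2$ and that $y'\in C$ is adjacent to $y$. The geodesic from $u$ to $y$, followed by the edge $yy'$, avoids $x$. It therefore differs from the walk $u,x,\pi(y'),y'$, and so $d(u,y')\le2$. Thus the condition $d(u,y)\le 2$ does not depend on $y\in C$, and it holds for $u\in\pi(C)$. Conversely, if it holds, choose $y$ with $\pi(y)$ off the line $xu$. The geodesic $u,z,y$ then has $z\in C$, and $u=\pi(z)$.

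\smallskip
\noindent\textit{Claim (2). If $u\in\pi(C)$, then $P=P(u,C')$ for a thick component $C'$ of $S_2(u)$.}

Choose $u_1\in\pi(C)$ off the line $xu$, and let $C'$ be the component of $S_2(u)$ containing $u_1$. Let $y\in C\cap S_2(u)$. By Claim~(1), $d(u_1,y)\le2$. If the geodesic from $u_1$ to $y$ has an interior vertex $z$, then either $z\ne x$ lies on the line $xu_1$, or $z\in C$ and $\pi(z)=u_1$. In both cases $z\in S_2(u)$, so $y\in C'$. Each $u_2\in\pi(C)$ off the line $xu$ is adjacent to such a vertex $y$, so $u_2\in C'$ as well.

By Claim~(1), all of $P$ is within distance two of $u$. Hence every vertex of $P$ other than $u$ and its neighbors lies in $C'$. The component $C'$ is thick, because the geodesic from $u$ to $u_1$ passes through $x$ and the geodesics from $u$ to $C$ do not. Every neighbor of $u$ in $P$ is within distance two of $u_1$, so it lies in $P(u,C')$ by Claim~(1). Therefore $P\subseteq P(u,C')$. By symmetry $P(u,C')\subseteq P(x,C'')$ for some component $C''$ of $S_2(x)$, and necessarily $C''=C$.

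\smallskip
Since $P$ is connected, Claim~(2) shows that any of its vertices can serve as $x$. Now (1)--(3) and the uniqueness in (4) follow from Claim~(1). If $x$ and $y\in S_2(x)$ lie on a pentagon, then the component of $y$ is thick. Conversely, let $y\in C$ and choose $u\in\pi(C)$ off the line $x\pi(y)$. The geodesic from $u$ to $y$ forms a pentagon with $x$ and $\pi(y)$.
\end{proof}

Let $x,v,y$ be a geodesic, with lines $L=xv$ and $M=vy$. Let $\mu(x,y)$ be the number of neighbors of $x$ outside $L$ that are within distance two of $y$. By Lemma~\ref{lem:planes}, it equals $\deg_P(x)-\ell(L)$ if $L$ and $M$ lie in a plane $P$, and it is zero otherwise. Sorting the walks of length three from $x$ to $y$ by their first step gives
\[
A^3(x,y)+2=\ell(L)+\ell(M)+\mu(x,y).
\]
We denote this number by $\sigma(L,M)$. It depends only on the two lines. Indeed, if they lie in no plane it is $\ell(L)+\ell(M)$. If they lie in a plane $P$, then the symmetry of $A^3$ gives
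\begin{equation}\label{eq:sigma}
\sigma(L,M)=\deg_P(x)+\ell(M)=\deg_P(y)+\ell(L).
\end{equation}

\begin{lemma}\label{lem:proper}
In a counterexample with $D\ge3$, no plane contains a vertex together with all its neighbors.
\end{lemma}

\begin{proof}
Suppose that $P$ does. By vertex-transitivity, every $y\in P$ lies with all its neighbors in some plane. That plane shares two lines through $y$ with $P$, so it equals $P$. Hence $P$ is the whole graph, and $D=2$.
\end{proof}

\subsection{Cayley graphs of diameter three}

In this subsection $\Gamma$ is a counterexample with $D=3$.

\begin{proposition}\label{prop:constant}
The number $\sigma(L,M)$ is the same for all pairs of distinct intersecting lines.
\end{proposition}

\begin{proof}
Let $x_0,x_1,x_2,x_3$ be a geodesic. All neighbors of $x_0$ other than $x_1$ are at distance three from $x_3$, so $A^4(x_0,x_3)=A^3(x_1,x_3)+k-1$. In the same way $A^4(x_0,x_3)=A^3(x_0,x_2)+k-1$. Hence $A^3(x_0,x_2)=A^3(x_1,x_3)$.

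Now let $M$ and $M'$ meet a line $L$ in different points. By Lemma~\ref{lem:planes}, a path with one edge in each of $M,L,M'$ is a geodesic unless the three lines lie in a plane. Therefore
\begin{equation}\label{eq:link}
\sigma(M,L)=\sigma(L,M')\quad\text{unless $M,L,M'$ lie in a plane.}
\end{equation}
Call $L$ \emph{good} if $\sigma(L,M)$ is the same for all lines $M\neq L$ meeting $L$. Since $\Gamma$ is connected, it suffices to show that all lines are good.

Suppose first that some line $M_0$ meets $L$ at $u$ and lies in no plane with $L$. By \eqref{eq:link}, all lines meeting $L$ at other points give the same value as $M_0$. By Lemma~\ref{lem:proper}, every line through $u$ is related by \eqref{eq:link} to one of these. So $L$ is good.

Otherwise every line meeting $L$ lies in one of the $j$ planes containing $L$, and $j\ge2$ by Lemma~\ref{lem:proper}. Each of these planes has a further line through each point of $L$. Two such lines are related by \eqref{eq:link} whenever both the points and the planes differ. This relation is connected unless $|L|=j=2$.

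Thus a line $L$ that is not good has two points $u,w$, and all lines meeting it lie in two planes $P,Q$ containing $L$. By \eqref{eq:sigma}, the lines of $P$ through $u$ other than $L$ that give the same value of $\sigma$ have the same size. By \eqref{eq:link} they all give the same value, so they have a common value $a$ of $\ell$. Define $b$ for $Q$ at $u$, and $a',b'$ for $P,Q$ at $w$, in the same way. The two values of $\sigma(L,\cdot)$ are
\[
\sigma_1=\deg_P(w)+a=\deg_Q(u)+b',\qquad \sigma_2=\deg_P(u)+a'=\deg_Q(w)+b,
\]
and $\sigma_1\ne\sigma_2$. If $M\subseteq P$ and $M'\subseteq Q$ are lines through $u$ other than $L$, then they are not both good, since otherwise $\sigma_1=\sigma(M,M')=\sigma_2$. Lines with at least three points are good, so $\min(a,b)=1$. Likewise $\min(a',b')=1$.

If $a=b=1$, then $\Gamma$ has no triangles. By \eqref{eq:sigma}, vertices of $P$ at distance two then have the same degree in $P$. Going around a pentagon through $u$ and $w$ gives $\deg_P(u)=\deg_P(w)$, and so $\sigma_1=\sigma_2$. We may therefore assume that $a\ge2$ and $b=1$. If $a'\ge2$, then vertex-transitivity gives $a'=a$ and $\deg_P(w)=\deg_P(u)$, and again $\sigma_1=\sigma_2$. Hence $a'=1$.

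No line $M'\neq L$ of $Q$ through $u$ is good. So $M'$ lies in a second plane, which contains all lines through $u$ outside $Q$. That plane is not $P$, so there is only one such line, say $M$. Thus $M$ is the only line through $u$ with more than two points, and every plane containing $M$ has degree $a+1$ at $u$. By vertex-transitivity, $\deg_P(x)=a+1$ for all $x\in M$. Now \eqref{eq:sigma} gives $\sigma_1=\sigma(M,L)=a+2$, and also $\sigma_2=\deg_P(u)+1=a+2$. This is a contradiction.
\end{proof}

Write $\sigma$ for the common value. Let $\ell$ be the least value of $\ell(L)$, and put $\kappa=\sigma-\ell$. Call a line \emph{short} if $\ell(L)=\ell$ and \emph{long} otherwise. Let $s$ be the number of neighbors of a vertex that lie on short lines through it.

\begin{proposition}\label{prop:types}
We have $\kappa=r\ell$ for an integer $r\ge2$, and the following hold.
\begin{enumerate}
\item Either there are no long lines (the \emph{uniform} case), or every vertex lies on exactly one long line $L$, and $\ell(L)=\kappa$ (the \emph{mixed} case).
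\item Any two intersecting short lines lie in a plane. Planes contain no long lines and are strongly regular of degree $\kappa$.
\item In the mixed case $s=k-\kappa\ge\kappa\ell$. In both cases, if $\ell\ge2$ then $s\ge\ell(r^2-r+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a pentagon $x_0,\dots,x_4$ in a plane $P$, equation~\eqref{eq:sigma} gives $\ell(x_1x_2)=\sigma-\deg_P(x_0)=\ell(x_3x_4)$. So its five lines have equal size, and intersecting lines of a plane have equal size.

A long line $L$ meets a short line, and the two lie in no plane. Hence $\ell(L)=\sigma-\ell=\kappa$. Two long lines cannot meet, as that would give $\sigma\ge2\kappa>\kappa+\ell$. This proves (1).

If $\kappa=\ell$, then all lines are short and there are no pentagons. So $\Gamma$ has intersection array $\{k,k-\ell,k-\ell;1,1,1\}$, contrary to Theorem~\ref{thm:quoted}(3). Thus $\kappa>\ell$, and intersecting short lines lie in a plane. Equation~\eqref{eq:sigma} now gives (2). Every vertex lies on at least two short lines by Lemma~\ref{lem:known}(2), so planes exist and $\ell$ divides $\kappa$.

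In the mixed case Lemma~\ref{lem:known}(2) gives $s/\ell+1\ge\kappa+1$. If $\ell\ge2$, then $s>\kappa$, by this inequality or by Lemma~\ref{lem:proper}. Take a plane $P$ through $x$ and a short line $M\not\subseteq P$ through $x$. The line $M$ spans $r$ distinct planes with the $r$ lines of $P$ through $x$. These planes contain $1+r(r-1)$ lines through $x$, which proves (3).
\end{proof}

\begin{proposition}\label{prop:polynomial}
Put $\ell^*=\ell$ in the uniform case and $\ell^*=\kappa$ in the mixed case. Then $F(Y)=J$, where
\[
F(\theta)=\theta^3-(\kappa+\ell)\theta^2+(\kappa\ell+\kappa+\ell-2k)\theta+\kappa(k-\ell^*).
\]
In particular,
\begin{equation}\label{eq:order}
n=F(K)=1+k+k(k-\ell)(k-\kappa+1)-\kappa(\ell^*-\ell).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda=\sum_{z\sim x}\ell(xz)=k\ell+\kappa(\ell^*-\ell)$. For adjacent $x,y$ write $j=\ell(xy)\in\{\ell,\kappa\}$. The $(x,y)$ entries of $Y^2$ and $Y^3$ are as follows.
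\[
\begin{array}{c|cccc}
d(x,y)&0&1&2&3\\ \hline
Y^2&k+1&j+1&1&0\\
Y^3&2k+1+\Lambda&2k+1+j^2&\sigma+1&1
\end{array}
\]
Substituting, every entry of $F(Y)$ equals $1$. For adjacent vertices the entry is $1+(j-\ell)(j-\kappa)$.
\end{proof}

\section{Cayley graphs of small diameter}\label{sec:small}

Throughout this section $\Gamma$ is a counterexample with $D\in\{2,3\}$. We derive a contradiction, which proves Theorem~\ref{thm:main}.

If $D=2$, then $\Gamma$ is strongly regular by Theorem~\ref{thm:quoted}(1). Its lines have a common size $\ell+1$, and $F(Y)=J$ holds for $F(\theta)=\theta^2-\ell\theta-(k-\ell)$. If $D=3$, let $F$ be as in Proposition~\ref{prop:polynomial}. A graph of diameter $D$ has at least $D+1$ distinct eigenvalues. So in both cases the eigenvalues of $Y$ other than $K$ are exactly the $D$ distinct roots $\theta_1,\dots,\theta_D$ of $F$. We put $d_i=K-\theta_i$, so that $n=d_1\cdots d_D$.

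\subsection{Elements of order two}

\begin{proposition}\label{prop:odd}
The order $n$ is odd. Hence $k$ is even.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:known}(4) we may assume that $D=3$. Let $t\in G$ be an involution and put $X=X_t$. The element $t$ reverses the geodesic from $x$ to $tx$ and fixes no vertex, so $d(x,tx)\in\{1,3\}$. If $x\notin X$, then $x$ has exactly one neighbor in $X$, because the walks $x,y,ty,tx$ with $y\in X$ are geodesics, and the geodesic has this form. If $y\in X$, then the line $L_y$ through $y$ and $ty$ is $t$-invariant and lies in $X$. Any neighbor $y'\ne ty$ of $y$ in $X$ gives a $4$-cycle $y,y',ty',ty$, so it lies on $L_y$.

Fix $y\in X$ and let $j=\ell(L_y)$. By the above, each vertex of $X\setminus L_y$ is at distance three from $y$. The geodesics to these vertices are exactly the paths $y,x,x',y'$ in which $x\notin L_y$, $x'$ is off the line $yx$, and $y'$ is the neighbor of $x'$ in $X$. With $\Lambda$ as above, we get
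\[
|X|=j+1+k(k-j)-(\Lambda-j^2)=k^2+1-\Lambda-j(k-1-j).
\]
If both $j=\ell$ and $j=\kappa$ occur, then $k=\kappa+\ell+1$. So $\ell+1=s\ge\kappa\ell$, which forces $(\ell,\kappa,k)=(1,2,4)$. But then $n=39$ by \eqref{eq:order}. Hence $j$ does not depend on $y$.

The indicator vector of $X$ is not constant, and it satisfies $Y\one_X=j\one_X+\one$. Applying $F(Y)=J$ to it gives $F(j)=0$. In the uniform case, however, $F(\ell)=k(\kappa-2\ell)+\ell^2>0$. In the mixed case
\[
F(\kappa)=-\kappa(k-\ell)\ne0\qquad\text{and}\qquad F(\ell)=k(\kappa-2\ell)+\ell^2-\kappa(\kappa-\ell).
\]
The last number is $-\ell^2$ if $r=2$. It is positive if $r\ge3$, because $k\ge2\kappa$. This is a contradiction.
\end{proof}

\subsection{Eigenvalues}

\begin{proposition}\label{prop:integral}
The $\theta_i$ are even integers, and $\ell\ge4$. Moreover:
\begin{enumerate}
\item If $D=2$, then $k\ge64$, $|\theta_i|<k/4$ and $(\theta_1-\theta_2)^2\le5k$.
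\item If $D=3$, then $r\ge16$, $k\ge964$, $s>0.93k$ and $0.92k^3<n\le k^3$. Also $\sum_i\theta_i^2\le\kappa^2+4k$, $|\theta_i|<k/9$ and $|\theta_i-\theta_j|<k/6$.
\end{enumerate}
\end{proposition}

\begin{proof}
An integer root $\theta_i$ is even, because $d_i$ divides $n$ and both $n$ and $K$ are odd.

Let $D=2$. The roots are integers by Theorem~\ref{thm:quoted}(2). So $\ell=\theta_1+\theta_2$ is even, and the same theorem gives $\ell\ge4$ and $k\ge\ell(\ell+12)$. The bounds follow from $\theta_1^2+\theta_2^2\le\ell^2+2k\le3k$ and $(\theta_1-\theta_2)^2\le\ell^2+4k$.

Let $D=3$. If $F$ were irreducible, its roots would have equal multiplicities, giving $n=\tr Y=K+\sigma(n-1)/3$. This is impossible since $\sigma\ge3$. So $F$ has an integer root $\theta_1$, which is even. Hence $F(0)=\kappa(k-\ell^*)$ is even. As $k$ is even and $\ell^*$ divides $\kappa$, it follows that $\kappa$ is even.

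If $\ell=1$, then $\kappa=2$ by Theorem~\ref{thm:quoted}(2), and $F(\theta)=(\theta-1)(\theta^2-2\theta+3-2k)\pm1$. This forces $\theta_1\in\{0,2\}$ and $3-2k=\pm1$, which contradicts $k\ge3$. So $\ell\ge3$ and $r\ge\ell+12$, again by Theorem~\ref{thm:quoted}(2). Proposition~\ref{prop:types}(3) gives $k\ge633$ and $\kappa<k/14$. Therefore
\[
\textstyle\sum_i\theta_i^2=\kappa^2+\ell^2-2\sigma+4k\le\kappa^2+4k<k^2/81,
\]
which gives the stated bounds on $|\theta_i|$ and $|\theta_i-\theta_j|$.

Suppose that $\theta_2$ and $\theta_3$ are irrational. They are conjugate and have equal multiplicities. Define integers
\[
\alpha=(\theta_2-\theta_1)+(\theta_3-\theta_1),\qquad\beta=\theta_2(\theta_2-\theta_1)+\theta_3(\theta_3-\theta_1),
\]
and put $\varphi(\theta)=(\theta-\theta_1)(\alpha\theta-\beta)$. Then $\varphi(\theta_2)+\varphi(\theta_3)=0$, so $\tr\varphi(Y)=\varphi(K)=d_1(\alpha K-\beta)$. The diagonal entries of $\varphi(Y)$ are all equal to some integer $w$. Hence
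\[
d_2d_3\,w=\alpha K-\beta=(\theta_2-\theta_1)d_2+(\theta_3-\theta_1)d_3 .
\]
The right-hand side has absolute value less than $d_2d_3$. So $w=0$ and $\beta=\alpha K$. Then $\varphi(\theta)=\alpha(\theta-\theta_1)(\theta-K)$, which gives $w=\alpha\theta_1k$. Since $F(0)\ne0$, we get $\alpha=\beta=0$. But $\beta-\theta_1\alpha=(\theta_2-\theta_1)^2+(\theta_3-\theta_1)^2>0$.

So all roots are even integers. Their sum $\kappa+\ell$ is even, so $\ell\ge4$ and $r\ge16$. Proposition~\ref{prop:types}(3) now gives $k\ge241\ell\ge964$ and $\kappa<k/15$. The bounds on $s$ and $n$ follow, the latter from \eqref{eq:order}.
\end{proof}

Let $\chi_i$ be the character of $G$ on the $\theta_i$-eigenspace of $Y$.

\begin{lemma}\label{lem:classes}
Every nontrivial conjugacy class of $G$ meets $\Sigma$.
\end{lemma}

\begin{proof}
For $g\ne1$ we have $|X_g|=K+\sum_i\chi_i(g)\theta_i$. The $\chi_i(g)$ are algebraic integers and the $\theta_i$ are even, so $|X_g|$ is odd. In particular $X_g\neq\emptyset$.
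\end{proof}

\subsection{Minimal normal subgroups}

By the Feit--Thompson theorem \cite{FT}, $G$ has a minimal normal subgroup $N$ that is elementary abelian of order $p^e$. Put $W=C_G(N)$ and $\overline G=G/W$, so that $\overline G$ is an irreducible subgroup of $\GL_e(p)$. Let $q_i$ be the largest power of $p$ dividing $d_i$, and number the roots so that $q_1\ge\dots\ge q_D$. All congruences below are modulo $p$. Note that $F(K)=n\equiv0$.

The matrix $Y-KI$ acts on the $W$-invariant functions on $G$. With respect to the indicator functions of the cosets of $W$, its diagonal entries are $|W\cap\Sigma|+1-K$. Its eigenvalues lie in $\{0,-d_1,\dots,-d_D\}$. Taking the trace shows that
\begin{equation}\label{eq:quotient}
q_D\ \text{ divides }\ |\overline G|\cdot\bigl(|W\cap\Sigma|+1-K\bigr).
\end{equation}

\begin{lemma}\label{lem:multiple}
We have $F'(K)\equiv0$, that is, $q_2>1$.
\end{lemma}

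\begin{proof}
Suppose that $q_2=1$. Then $|N|$ divides $d_1$. Put $E(\theta)=F(\theta)/(\theta-\theta_1)$. The polynomials $(\theta-K)(\theta-\theta_1)$ and $E$ are coprime modulo $p$. So the projection onto the sum of the eigenspaces for $K$ and $\theta_1$ is a polynomial in $Y$ with $p$-integral coefficients. Hence $1+\chi_1$ is the character of a projective $\mathbb Z_pG$-module, and it vanishes on $N\setminus\{1\}$ \cite[Section 16.2]{Serre}. It follows that $\tr(gE(Y))=E(K)-E(\theta_1)$ for $g\in N\setminus\{1\}$.

As $N$ is normal, these traces sum to $n\nu$, where $\nu$ is the sum of the $(1,g)$ entries of $E(Y)$ over $g\in N\setminus\{1\}$. The entries for $g$ and $g^{-1}$ are equal, so $\nu$ is an even integer. Since $n=d_1E(K)$, we have
\[
\nu=\frac{|N|-1}{d_1}\left(1-\frac{E(\theta_1)}{E(K)}\right).
\]
Proposition~\ref{prop:integral} gives $|E(\theta_1)|<E(K)$. So $0<\nu<2$, a contradiction.
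\end{proof}

\begin{lemma}\label{lem:cases}
We have $p\ge7$, and one of the following holds.
\begin{enumerate}
\item[(a)] $N\cap\Sigma=\{a^{\pm1}\}$ and $W=N$, and $\overline G$ has two orbits of size $(|N|-1)/2$ on $N\setminus\{1\}$.
\item[(b)] $D=3$, we are in the mixed case, and $H=(N\cap\Sigma)\cup\{1\}$ is a nontrivial subgroup contained in the long line through $1$. Moreover, $K\equiv-1$ and $\ell\equiv-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $N\cap\Sigma$ is nonempty by Lemma~\ref{lem:classes}. By Lemma~\ref{lem:known}(1), $H$ is a subgroup unless $N\cap\Sigma=\{a^{\pm1}\}$ and $p\ge5$.

Consider this exceptional case. An element of $W\setminus N$ would be conjugate to a generator $b\in W\setminus N$, and Lemma~\ref{lem:known}(1) would give $a^2\in\Sigma$. So $W=N$. By Lemma~\ref{lem:classes}, $N\setminus\{1\}$ is the union of the classes of $a$ and $a^{-1}$. They are distinct and of odd size, because $n$ is odd. Thus $p\equiv3\pmod 4$, so $p\ge7$, and (a) holds.

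Now let $H$ be a subgroup. It lies in a line $L$ and acts freely on $L$, so $\ell(L)\equiv-1$. If $D=2$, then $F(K)\equiv K^2$. So $K\equiv0$ and $F'(K)\equiv1$, contrary to Lemma~\ref{lem:multiple}. Hence $D=3$, and
\begin{equation}\label{eq:derivative}
F'(K)=3K^2-2(\kappa+\ell+1)K+(\kappa+1)(\ell+1)+1.
\end{equation}
Since $(\kappa+1)(\ell+1)\equiv0$, Lemma~\ref{lem:multiple} gives $K\not\equiv0$.

Suppose that $L$ is short, and fix distinct $u,w\in L$. The vertices at distance two from all points of $L$ correspond to the pentagons through the edge $uw$. Their number is $\sum_x\mu(x,w)=(s-\ell)(\kappa-\ell)$, where $x$ runs over the neighbors of $u$ outside $L$. The group $H$ permutes these vertices freely, so $\kappa\equiv-1$ or $s\equiv-1$. We now use \eqref{eq:order} with $\ell\equiv-1$. If $\kappa\equiv-1$, then $F(K)\equiv K^3$. If $s\equiv-1$, then $K\equiv0$ in the uniform case, while $K\equiv\kappa$ and $F(K)\equiv-K^2$ in the mixed case. Each possibility contradicts $K\not\equiv0$.

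So $L$ is long and $\kappa\equiv-1$. Then \eqref{eq:order} gives $F(K)\equiv K^2(K-\ell-1)$, so $K\equiv\ell+1$. Now \eqref{eq:derivative} gives $F'(K)\equiv(K+1)^2$. Hence $K\equiv-1$ and $\ell\equiv-2$. By Theorem~\ref{thm:quoted}(2) applied to a plane, $\ell^2+4(\kappa-\ell)\equiv8$ is a square. Therefore $p\notin\{3,5\}$.
\end{proof}

In case (a), the first alternative of Lemma~\ref{lem:linear} must hold for $\overline G$. Indeed, $(p^e-1)/2>\frac34e^2p^{e/3}$ for $p\ge7$ and $e\ge3$.

\begin{lemma}\label{lem:centralizer}
If $D=3$, then $|W|\le3k^{3/2}$. In case \textup{(b)}, every orbit of $\overline G$ on $N\setminus\{1\}$ has more than $s$ elements.
\end{lemma}

\begin{proof}
In case (a) the bound follows from $k^3\ge n\ge|N|(|N|-1)/2$. Assume (b), and let $L$ be the long line through $1$. By Lemma~\ref{lem:known}(1), $W\cap\Sigma\subseteq L$. So for $g\in W\setminus\{1\}$, the set $X_g$ is the union of the long lines fixed by $g$.

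No edge of a short line joins two vertices $x,y\in X_g$, since $x,y,gy,gx$ would be a $4$-cycle. If $w\notin X_g$ is adjacent to $x\in X_g$, then $w,x,gx,gw$ is a geodesic, because long lines lie in no plane. So $w$ has only one neighbor in $X_g$. It follows that
\begin{equation}\label{eq:packing}
|X_g|\le n/(s+1).
\end{equation}
The centralizer of $g$ acts freely on the nonempty set $X_g$. Hence $g$ has at least $s+1$ conjugates, which proves the second assertion.

Let $h=|H|\ge7$. Each vertex lies in $X_u$ for exactly $h-1$ elements $u\in N\setminus\{1\}$. So \eqref{eq:packing} gives $|N|>(h-1)(s+1)$.

Suppose that $g\in W$ has prime order different from $p$. For $u\in N\setminus\{1\}$, both $g$ and $u$ are powers of $gu$, so $X_{gu}=X_g\cap X_u$. Therefore $\sum_{u\in N}|X_{gu}|=h|X_g|$. Each $X_{gu}$ is nonempty by Lemma~\ref{lem:classes} and is $N$-invariant, so it has at least $|N|$ elements. Thus $|N|^2\le hn/(s+1)$, and
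\[
(h-1)^2(s+1)^3\le hk^3 .
\]
This is false for $h\ge7$ and $s>0.93k$. Hence $W$ is a $p$-group.

The group $H$ acts freely on $W\cap L$, so $|W\cap\Sigma|+1-K\equiv1$. By \eqref{eq:quotient}, $q_3$ divides $|\overline G|$, and so $|W|\le q_1q_2$.

It remains to bound $q_2$. The coefficients of $\theta^2$ and $\theta$ in $F$ are divisible by $\ell$, and $F(0)$ is divisible by $\ell^2$. So each $\theta_i/\sqrt\ell$ is an algebraic integer, and $\ell$ divides $(\theta_1-\theta_2)^2$. Also $q_2$ divides $\theta_1-\theta_2$ and is prime to $\ell$. Proposition~\ref{prop:types}(3) with $r\ge16$ gives $\kappa^2/\ell\le\frac{16}{15}k$. Using $\ell\ge4$, we obtain
\[
q_2^2\le\frac{(\theta_1-\theta_2)^2}{\ell}\le\frac{2(\kappa^2+4k)}{\ell}<4.2\,k .
\]
Since $q_1\le d_1<\frac{10}9k+1$, it follows that $|W|\le3k^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Diameter three.} We apply Lemma~\ref{lem:linear} to $\overline G$ and show that there is an odd integer $t$ with
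\begin{equation}\label{eq:final}
7\le t\le e\qquad\text{and}\qquad\sqrt k\le1.17\,t^2.
\end{equation}
This suffices, because it gives $7^t\le|N|\le3k^{3/2}<5t^6$, which is false for $t\ge7$.

If the second alternative of Lemma~\ref{lem:linear} holds, then we are in case (b). Lemma~\ref{lem:centralizer} gives $0.93k\le\frac34t^2(3k^{3/2})^{1/3}$, and so $\sqrt k\le1.17t^2$. As $\sqrt k>31$ and $t$ is odd, we have $t\ge7$.

If the first alternative holds, let $t=|\overline G:C|$ and let $G_1$ be the preimage of $C$ in $G$. Each linear character $\lambda$ of $G/G_1$ is an eigenvector of $Y$, with eigenvalue $1+\sum_{a\in\Sigma}\lambda(a)$. Averaging over $\lambda$ gives $|\Sigma\cap G_1|+1\le K/t+k/9$. Every conjugacy class of $\overline G$ inside $C$ has at most $t$ elements. By Lemma~\ref{lem:classes}, it contains the image of an element of $(\Sigma\cap G_1)\cup\{1\}$. Therefore
\[
\frac{0.92k^3}{3k^{3/2}}<|\overline G|=t|C|\le tK+\frac{t^2k}9 ,
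\]
and so $0.3\sqrt k\le t+t^2/9$. Since $\sqrt k>31$ and $t$ is odd, we have $t\ge7$, and \eqref{eq:final} follows.

\smallskip
\textit{Diameter two.} Here case (a) holds, so $\overline G=G/N$ has a cyclic normal subgroup $C$ as in Lemma~\ref{lem:linear}(1). From $F'(K)\equiv0$ we get $\ell\equiv2K$, and then $F(K)\equiv0$ gives $K^2\equiv K+1$. As $p\ne5$, this implies $K\not\equiv3$. By \eqref{eq:quotient}, $q_2$ divides $|\overline G|$. So $d_1=u|N|$ for an integer $u$, and $|\overline G|=ud_2$. Moreover, $p$ divides $|\overline G|$ but not $|C|$, so $e\ge p\ge7$.

The stabilizer of $a$ in $\overline G$ meets $C$ trivially, so it has odd order $j\le e$. We have $2ud_2=j(|N|-1)$, and hence
\[
2u(d_1-d_2)=(2u^2-j)|N|+j .
\]
Since $j$ is odd, $2u|d_1-d_2|\ge|N|-e$. Proposition~\ref{prop:integral}(1) gives $d_1<2d_2$, so $u^2<j\le e$. It also gives $(d_1-d_2)^2\le5k\le7d_1=7u|N|$. Therefore $(|N|-e)^2\le28e^{3/2}|N|$, which is false for $|N|\ge7^e$ and $e\ge7$.
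\end{proof}

\section{Bounds on the size of generating sets}\label{sec:bounds}

\begin{lemma}\label{lem:degree}
In a counterexample, $\deg_P(x)\le3k/4$ for every plane $P$ and every $x\in P$.
\end{lemma}

\begin{proof}
Suppose that the largest degree $\kappa$ in $P$ exceeds $3k/4$. By Lemma~\ref{lem:planes}, Theorem~\ref{thm:quoted}(1) applies to $P$.

Assume first that $P$ has two degrees $\kappa>\kappa'$. A pentagon in $P$ has an edge between two vertices of degree $\kappa$. Its line has $\kappa-\kappa'+2$ points, so $\kappa-\kappa'+1\le k/2$ by Lemma~\ref{lem:known}(2). Let $y\in P$ have degree $\kappa'$. By vertex-transitivity, $y$ has degree $\kappa$ in another plane. That plane shares at most one line through $y$ with $P$, and such a line has two points. Thus $\kappa+\kappa'\le k+1$. Adding the two inequalities gives $\kappa\le3k/4$, a contradiction.

So $P$ is strongly regular, and its lines satisfy $\ell(L)\le\kappa/2$. If a translate $gP\ne P$ meets $P$, then $2\kappa\le k+\kappa/2$, which is false. Hence the translates of $P$ partition $G$, and the one containing $1$ is a subgroup. Thus $P$ induces a geodetic Cayley graph of diameter two. By Theorem~\ref{thm:main} it is a pentagon. Then $\kappa=2$ and $k\le2$, a contradiction.
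\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $y\in S_2(1)$. The neighbors of $y$ within distance two of $1$ lie in one plane or on one line through $y$. By Lemmas~\ref{lem:degree} and~\ref{lem:known}(2), at least $k/4$ neighbors of $y$ lie in $S_3(1)$. Each vertex of $S_3(1)$ has exactly one neighbor in $S_2(1)$. So Lemma~\ref{lem:known}(3) gives
\[
n>|S_3(1)|\ge\frac k4\cdot\frac58k^2=\frac5{32}k^3 .
\]
Finally, $32/5<1.86^3$.
\end{proof}

\section{Further cases: nilpotent groups of class two}\label{sec:further}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
The abelian case is due to Georgakopoulos; see \cite[Proposition 10]{Federici}. Let $G$ have class two and center $Z$, and let $\Cay(G,\Sigma)$ be a counterexample. By \cite[Lemma 5.11, Proposition 5.13 and the discussion before them]{EPSTW}, the quotient $G/Z$ is an elementary abelian $3$-group. Moreover, each $z\in Z\setminus\{1\}$ has a geodesic $a^3$, where $a\in\Sigma$ commutes with no generator other than $a^{\pm1}$. Write $|g|=d(1,g)$. By Theorem~\ref{thm:main}, it suffices to show that $|g|\le3$ for all $g\in G$.

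Let $z=a^3$ as above. For $b\in\Sigma\setminus\{a\}$, the distinct words $a^3b$ and $ba^3$ both represent $zb$, so $|zb|\le3$. In particular, $a^4$ is the only element of $aZ$ that could have length four.

Suppose that $|a^4|=4$, and choose $b\in\Sigma\setminus\{a^{\pm1}\}$. Then $g=a^4b$ has length at least four. However, $|a^{-1}g|=|zb|\le3$. Also $b^{-1}g=b^{-1}a^4b$ lies in $aZ\setminus\{a^4\}$, so $|b^{-1}g|\le3$. The geodesic of $g$ would then begin with both $a$ and $b$. So all elements of $Z\cup\Sigma Z$ have length at most three.

Now suppose that $|g|\ge4$ and $gZ=c_1\cdots c_jZ$ with all $c_i\in\Sigma$, where $j$ is least possible over all such $g$. Then $j\ge2$. Since $G/Z$ is abelian, minimality gives $|c_i^{-1}g|\le3$ for each $i$. So the geodesic of $g$ begins with each $c_i$, and $c_1=c_2$. But $c_1^2Z=c_1^{-1}Z$, which contradicts the choice of $j$.
\end{proof}

\section{Discussion}

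We have not proved Conjecture~\ref{conj}. It remains open for diameter at least four, even for groups of even order. The count of walks in Proposition~\ref{prop:constant} works in any diameter $D$: it shows that $A^D(x,y)$ is unchanged when a geodesic from $x$ to $y$ of length $D-1$ is shifted one step along a geodesic of length $D$. To turn this into a polynomial equation for $A$, we needed to know which geodesics of length two can be extended, and the planes supplied this information. We have no substitute for planes for longer geodesics. The same obstacle prevents us from lowering the exponent in Theorem~\ref{thm:bound} to $1/4$, as Theorem~\ref{thm:main} would suggest.

\begin{thebibliography}{99}

\bibitem{Benson} C.~T. Benson, On the structure of generalized quadrangles, \emph{J. Algebra} 15 (1970), 443--454.

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

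\bibitem{DF} J.~Deutsch and P.~H. Fisher, On strongly regular graphs with $\mu=1$, \emph{European J. Combin.} 22 (2001), 303--306.

\bibitem{EPSTW} M.~Elder, A.~Piggott, F.~Stober, A.~Thumm and A.~Wei\ss, Finite groups with geodetic Cayley graphs, \emph{Exp. Math.} (2025), doi:10.1080/10586458.2025.2486403; arXiv:2406.00261.

\bibitem{Federici} B.~Federici, \emph{Interactions between large-scale invariants in infinite graphs}, PhD thesis, University of Warwick, 2017.

\bibitem{FT} W.~Feit and J.~G. Thompson, Solvability of groups of odd order, \emph{Pacific J. Math.} 13 (1963), 775--1029.

\bibitem{Fuglister} F.~J. Fuglister, On finite Moore geometries, \emph{J. Combin. Theory Ser. A} 23 (1977), 187--197.

\bibitem{HS} A.~J. Hoffman and R.~R. Singleton, On Moore graphs with diameters 2 and 3, \emph{IBM J. Res. Develop.} 4 (1960), 497--504.

\bibitem{Huppert} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

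\bibitem{II} A.~A. Ivanov and A.~V. Ivanov, Distance-transitive graphs of valency $k$, $8\le k\le13$, in \emph{Algebraic, Extremal and Metric Combinatorics 1986}, Cambridge University Press, 1988, 112--145.

\bibitem{Kantor} W.~M. Kantor, Moore geometries and rank 3 groups having $\mu=1$, \emph{Quart. J. Math. Oxford} 28 (1977), 309--328.

\bibitem{MW} O.~Manz and T.~R. Wolf, \emph{Representations of Solvable Groups}, Cambridge University Press, 1993.

\bibitem{Ore} O.~Ore, \emph{Theory of Graphs}, American Mathematical Society, 1962.

\bibitem{PS} K.~R. Parthasarathy and N.~Srinivasan, Geodetic blocks of diameter three, \emph{Combinatorica} 4 (1984), 197--206.

\bibitem{Serre} J.-P. Serre, \emph{Linear Representations of Finite Groups}, Springer, 1977.

\bibitem{Stemple} J.~G. Stemple, Geodetic graphs of diameter two, \emph{J. Combin. Theory Ser. B} 17 (1974), 266--280.

\bibitem{SW} F.~Stober and A.~Wei\ss, Geodetic graphs: experiments and new constructions, arXiv:2308.08970.

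\bibitem{Suzuki} H.~Suzuki, On strongly closed subgraphs of highly regular graphs, \emph{European J. Combin.} 16 (1995), 197--220.

\bibitem{ST} E.~Swartz and G.~Tauscheck, Restrictions on parameters of partial difference sets in nonabelian groups, \emph{J. Combin. Des.} 29 (2021), 38--51.

\end{thebibliography}

\end{document}
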